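# Optimal painting of arbitrary cavity-mediated interactions in a quantum gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A laser scanned across a quantum gas in a single-mode cavity generates interactions of adjustable range. In its adiabatic regime, however, this scheme yields only kernels whose eigenvalues share one sign. Here we determine what an arbitrary pump waveform can achieve in the same setup, and at what cost. Every real kernel, including sign-indefinite and nonreciprocal ones, can be painted exactly, and the accompanying dephasing can be programmed as well. We find the least photon scattering that any waveform allows and construct pumps that approach it. For a reciprocal kernel it equals a factorization norm of the kernel times $2\sqrt{1+C}/C$, where $C$ is the cooperativity. For translation-invariant kernels the optimum can be approached at strictly constant intensity, which removes the moving light shift of a scanned spot. Finally, we derive the effective dynamics from the quantum master equation, with an error bound that is uniform in the atom number under mean-field scaling.

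---

Many collective phenomena depend on the detailed shape of a pair potential [1]. Bounded potentials, for example, form cluster crystals when their Fourier transform changes sign [2], and the same feature drives supersolidity of soft-core bosons [3]. Optical cavities provide strong long-range forces in quantum gases [4]. In multimode resonators their range is tunable, but their shape follows from the resonator modes [5].

Bonifacio, Piazza and Donner proposed to obtain the shape from the pump instead [6]. They scan a structured spot across a gas in a single-mode cavity and derive, in mean-field theory,

$$V(r,r')=\frac{2\Delta_c g_0^2}{\Delta_a^2(\kappa^2+\Delta_c^2)}\,\overline{\Omega(r,t)\Omega(r',t)} .\tag{1}$$

Here $\Omega$ is the pump Rabi frequency, $g_0$ the vacuum Rabi rate and $\kappa$ the field decay rate. The pump is detuned by $\Delta_a$ from the atoms and by $\Delta_c$ from the cavity, and the bar is a time average. The scheme has since been used to design quantum quasicrystals [7]. Equation (1) is a multiple of a Gram matrix, so all its eigenvalues, or Fourier components, have the sign of $\Delta_c$. It also requires the cavity to follow the scan adiabatically.

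Several related ideas are known. Multi-frequency drives program the sign and range of spin couplings in trapped ions [8] and, with a field gradient, in photonic systems [9]. The drive power needed for ion couplings has been estimated through a nuclear norm [10]. Cycling through light patterns raises the rank of cavity-mediated couplings [11]. The $1/\sqrt C$ balance between cavity loss and spontaneous emission is standard [12], as is the need for dissipation in nonreciprocal couplings [13]. To our knowledge, the set of interactions available with one lossy mode has not been characterized, and neither has the least scattering needed for a given one.

In this article we solve both problems and give explicit pumps. We also introduce a constant-intensity version of painting, and we bound the error of the effective description at the quantum level. Comparisons with Ref. [6] refer to its arXiv version of May 2024.

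## Results

### Experimental scheme

We keep the planar geometry of Ref. [6]: $N$ atoms lie in an antinodal plane of the cavity, so $g_0$ is uniform. They may be bosons or fermions. Their positions $r$ run over $M$ sites of an optical lattice or of a grid discretizing the gas. With $\hbar=1$,

$$H_0=\sum_{j=1}^N h_j+\frac U2\sum_r n_r^2,$$

where $h$ is the single-atom Hamiltonian and $n_r$ the site occupation.

We let the pump $\Omega(r,t)$ be complex, so that its phase and frequency can vary along with its amplitude. It is bounded, piecewise continuous, and periodic up to a global phase, with period $T=2\pi/\omega$. We eliminate the excited state as in Ref. [6] and rotate at the shifted cavity resonance $\omega_c+Ng_0^2/\Delta_a$. This gives

$$\dot\rho=-i[H,\rho]+\kappa\,(2a\rho a^\dagger-\{a^\dagger a,\rho\}),\qquad H=H_0+\sum_r\big(s+\eta a^\dagger+\eta^*a\big)n_r ,\tag{2}$$

with light shift $s(r,t)=|\Omega|^2/\Delta_a$ and coupling $\eta(r,t)=g_0\Omega/\Delta_a$.

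The pump also scatters photons into free space at the rate $\Gamma_{\rm sc}(r)=\Gamma\,\overline{|\Omega|^2}/\Delta_a^2$, where $\Gamma$ is the atomic linewidth. We treat this rate as a cost, and define $C=2g_0^2/(\kappa\Gamma)$.

### Effective atom-atom interaction

An atom held at $r$ would fill the cavity with the amplitude $\alpha(r,t)$, the bounded solution of

$$\dot\alpha=-\kappa\alpha-i\eta .$$

We do not assume that $\alpha$ follows $\eta$ adiabatically. With $\xi=i\dot\alpha/\kappa$, we define three $M\times M$ matrices:

$$X_0=2\kappa\,\overline{\alpha^*(r)\alpha(r')},\qquad X_1=2\kappa\,\overline{\alpha^*(r)\xi(r')},\qquad X_2=2\kappa\,\overline{\xi^*(r)\xi(r')} .$$

Integration by parts shows that $X_1$ is Hermitian, like the other two. Together they form a Gram matrix, so

$$\begin{pmatrix}X_0&X_1\\X_1&X_2\end{pmatrix}\succeq0 .\tag{3}$$

Since $\eta=\kappa(\xi+i\alpha)$, we also have

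$$2\,\overline{\eta^*(r)\alpha(r')}=X_1-iX_0,\qquad C\,\Gamma_{\rm sc}(r)=(X_0+X_2)(r,r).\tag{4}$$

The interaction and dephasing kernels are, with real and imaginary parts taken entrywise,

$$V=\operatorname{Re}X_1+\operatorname{Im}X_0,\qquad D=\operatorname{Re}X_0 .\tag{5}$$

They enter the effective generator for atomic observables,

$$\mathcal LO=i\Big[H_0+\sum_r\bar s\,n_r,\,O\Big]+\frac12\sum_{r,r'}\Big(iV(r,r')\{n_{r'},[n_r,O]\}-D(r,r')[n_{r'},[n_r,O]]\Big).\tag{6}$$

Thus $V(r,r')$ is the potential at $r$ due to an atom at $r'$. A symmetric $V$ is reciprocal and adds the Hamiltonian $\frac12\sum Vn_rn_{r'}$. The diagonal element $D(r,r)$ is the rate at which a single atom at $r$ emits photons through the mirrors. The static shift $\bar s$ can be compensated by the trap. For a slow scan of a real profile, Eq. (5) reduces to Eq. (1).

Atom-only master equations for cavity gases are derived in Ref. [14]. For Eq. (6) we can give an explicit error bound. Let $\eta_{\max}=\sup|\eta|$ and

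$$\Lambda=2\|h\|+2N|U|+\frac{4N\eta_{\max}^2}{\kappa}+\sup_t\Big(\max_r s-\min_r s\Big).$$

**Result 1 (accuracy).** *Let the cavity start empty and the atoms in any state. For every observable $O$ acting on $p$ atoms, the solution of Eq. (2) obeys*

$$\big|\langle O\rangle_t-\langle e^{t\mathcal L}O\rangle_0\big|\le16\,p^2\|O\|\,\Lambda\,(T+\kappa^{-1})\,e^{13\Lambda t}.\tag{7}$$

No relation between $\kappa$ and $T$ is required. In mean-field scaling, where $NU$ and $N\eta^2$ are fixed, the bound does not grow with $N$.

The error can be made arbitrarily small without changing the simulated model. Shortening the cavity at fixed finesse and waist increases $\kappa$ and $g_0^2$ in proportion, at fixed $C$. If the waveform $\Omega$ is sped up by the same factor, then $V$, $D$, $\Gamma_{\rm sc}$ and $\Lambda$ are unchanged, and the bound falls as $1/\kappa$.

### The set of paintable interactions

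Below, $X_0^+$ denotes the pseudoinverse.

**Result 2 (characterization).**

*(a) Every pump has $X_0\succeq0$, $\operatorname{ran}X_1\subseteq\operatorname{ran}X_0$ and*

$$C\,\Gamma_{\rm sc}(r)\ge(X_0+X_1X_0^+X_1)(r,r).\tag{8}$$

*(b) Conversely, take Hermitian matrices $X_0\succeq0$, of rank $R$, and $X_1$ with $\operatorname{ran}X_1\subseteq\operatorname{ran}X_0$. For every $\omega>0$, a pump of period $2\pi/\omega$ with at most $2R$ tones produces exactly these matrices. It exceeds the bound (8) by at most $(2R\omega/\kappa)^2X_0(r,r)$.*

The construction requires only matrix diagonalization. The eigenvalues of $X_1$ relative to $X_0$ set the detunings in units of $\kappa$, and the eigenvectors set the beam profiles (see Methods).

Now split any real kernel into symmetric and antisymmetric parts, $V=V_s+V_a$. By Eq. (5), $X_0=D+iV_a$, so $D+iV_a\succeq0$ is necessary. Whenever this matrix is positive definite, the choice $X_1=V_s$ realizes the pair $(V,D)$ exactly. Since a large enough $D$ always qualifies, **every real kernel can be painted with one cavity mode.**

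For reciprocal $V$ and prescribed $D\succ0$, the two loss channels obey a sharp trade-off:

$$\inf\,C\,\Gamma_{\rm sc}(r)=(D+VD^{-1}V)(r,r).$$

The lower bound is the Schur complement of the real part of Eq. (3). Result 2(b) with $X_1=V$ approaches it at all sites at once.

### Minimal photon scattering

We combine both channels into the cost

$$\gamma(r)=\Gamma_{\rm sc}(r)+\theta D(r,r),\qquad\theta\ge0,$$

and write $x_*=\sqrt{1+\theta C}$. The choice $\theta=1$ counts all photons emitted by an atom, while $\theta=0$ measures the mean pump intensity.

Let $\gamma_{\min}(V)$ be the infimum of $\max_r\gamma(r)$ over all pumps that paint $V$. By Eq. (4), $C\gamma(r)=(x_*^2X_0+X_2)(r,r)$. Result 2 therefore makes $\gamma_{\min}$ a semidefinite program, with constraints (3) and (5). Two cases have simple solutions.

**Result 3 (optimum).**

*(a) For symmetric $V$,*

$$\gamma_{\min}=\frac{2x_*}{C}\,\|V\|_{\rm f},\qquad \|V\|_{\rm f}=\min_{\substack{V=V_+-V_-\\V_\pm\succeq0}}\ \max_r\,(V_++V_-)(r,r).\tag{9}$$

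*At any finite $\omega$, the kernel can be painted exactly at no more than $1+2(M\omega/\kappa x_*)^2$ times this cost.*

*(b) On a periodic lattice, let $V=\sum_kV_ke^{ik\cdot(r-r')}$ be real but not necessarily symmetric. Then*

$$\gamma_{\min}=\frac1C\sum_{k:\,V_k\ne0}\Big[x_*^2d_k+\frac{(\operatorname{Re}V_k)^2}{d_k}\Big],\qquad d_k=\max\Big(|\operatorname{Im}V_k|,\frac{|\operatorname{Re}V_k|}{x_*}\Big).\tag{10}$$

*For a reciprocal potential this is $(2x_*/C)\sum_k|V_k|$.*

The quantity $\|V\|_{\rm f}$ is the factorization norm, also called the $\gamma_2$ norm [15]. For a sign-definite kernel it equals $\max_r|V(r,r)|$. The slow scan of Ref. [6], run at $|\Delta_c|=\kappa x_*$, is therefore optimal within its own class. Equation (10) shows that nonreciprocity costs nothing extra as long as $|\operatorname{Im}V_k|\le|\operatorname{Re}V_k|/x_*$.

The lower bounds use only the existence of the time averages. Pulse shaping, chirping and aperiodic driving cannot beat them.

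Painting very fast does carry a penalty. Let $\lambda_1^\pm\ge\lambda_2^\pm\ge\dots$ be the moduli of the positive and negative eigenvalues of a symmetric $V$. Among pumps of a given period,

$$\frac\omega\kappa\sum_{\pm,n}\Big\lfloor\frac{n-1}2\Big\rfloor\lambda_n^\pm\ \le\ C\,\inf\sum_r\Gamma_{\rm sc}(r)\ \le\ \sum_{\pm,n}\Big(\frac{n\omega}\kappa+\frac\kappa{n\omega}\Big)\lambda_n^\pm .\tag{11}$$

For fast painting of a kernel with many significant eigenvalues, the two sides differ by about a factor of two. Such a kernel remains available at any speed, but its cost eventually grows linearly with $\omega$.

### Painting at constant intensity

A scanned spot drags its light shift through the gas, and Ref. [6] identifies this as the source of heating at slow scan rates. In the first example of that work, the peak shift $\Omega_0^2/|\Delta_a|$ is about 108 recoil frequencies. The collective interaction scale $N|V_0|$ is 15.5 in the same units.

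This perturbation can be removed entirely. We call a pump *phase-only* if $|\Omega(r,t)|$ depends on neither $r$ nor $t$. Its light shift is then a constant, which drops out of Eq. (2) and of $\Lambda$. We consider pumps that step through $S$ phase patterns per period, each with its own detuning and dwell time.

**Result 4 (phase-only painting).** *In the following cases a phase-only pump paints $V$, with an error of at most $2SC\,\Gamma_{\rm sc}/(\kappa T)$ in each entry.*

*(a) $V$ is translation invariant. Then $S\le M$ plane waves suffice, and the cost tends to $\gamma_{\min}$ as $\kappa T\to\infty$.*

*(b) $V$ is symmetric with constant diagonal and otherwise arbitrary. Then $S\le2M^2$ patterns suffice, and the limiting cost is at most $(8/\pi-1)\,\gamma_{\min}<1.55\,\gamma_{\min}$.*

In case (a), one scans the *direction* and *frequency* of a collimated beam, rather than the position of a focus. A Gaussian spot of waist $w$ scanned over an area $L^2$ has a peak intensity $2L^2/\pi w^2$ times its mean. Here the peak equals the mean. Case (b) covers disordered couplings, and its constant is that of the symmetric Grothendieck inequality of Friedland and Lim [16].

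### Example in 1 dimension

Consider a line of atoms in the antinodal plane, with the soft-core potential $V(z)=V_0/[1+(z/r_c)^4]$. We take the system much longer than $r_c$ and the grid much finer. With $y=|k|r_c/\sqrt2$, the Fourier transform is

$$\hat V(k)=\frac{\pi r_c}{\sqrt2}\,V_0\,e^{-y}(\cos y+\sin y).$$

It changes sign at $y=3\pi/4+n\pi$, so Eq. (1) cannot produce it.

The phase-only recipe is to visit each wave vector for a time proportional to $|\hat V(k)|$, at detuning $\kappa x_*\operatorname{sgn}\hat V(k)$. Integrating between consecutive zeros with the antiderivative $-e^{-y}\cos y$ gives

$$\|V\|_{\rm f}=\int\frac{dk}{2\pi}\,|\hat V|=|V_0|\Big(1+\frac{\sqrt2\,e^{-3\pi/4}}{1-e^{-\pi}}\Big)\approx1.14\,|V_0| .$$

The soft core thus costs only 14% more than a Gaussian potential of equal height. For $C=20$ and $\theta=1$, the minimum is $0.52\,|V_0|$ photons per atom and unit time.

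On a lattice, one could instead add an on-site term that makes $V$ sign-definite, paint the sum with Eq. (1), and cancel the extra term through $U$. This can be far more expensive. Take $V=V_0(\cos k_1z-\cos k_2z)$ with four distinct lattice momenta $\pm k_1,\pm k_2$. The on-site term must then be at least $M|V_0|/2$ in modulus, whereas $\|V\|_{\rm f}=2|V_0|$. The optimal pump scatters at least $M/4$ times fewer photons.

## Discussion

Control over the pump phase extends laser painting from sign-definite kernels to all real kernels, and Eqs. (9) and (10) give the exact price. Since $|V(r,r')|\le\|V\|_{\rm f}$, no reciprocal pair coupling can exceed the largest single-atom emission rate by more than a factor $C/(2\sqrt{1+C})$. Weakly correlated gases gain from the many atoms within one interaction range. Strongly correlated phases need a large cooperativity, whatever the waveform.

The results have the following limits.

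- The bound (7) grows exponentially with $\Lambda t$, and $\Lambda$ grows with system size at fixed density. It proves convergence, but it does not certify long runs at present cavity linewidths.
- Optimality holds for model (2), with vacuum input and no feedback. The cost counts independent scattering of pump light and omits collective free-space effects.
- We treat every entry of $V$ as prescribed. If some are immaterial, the cost can be minimized over them as well.
- The optics must resolve the profiles used. For translation-invariant kernels, only wave vectors present in $V$ are needed.
- We do not know whether the factor $8/\pi-1$ can be reduced.

Since $D$ can be designed along with $V$, the same apparatus could also be used to study gases with spatially correlated noise and nonreciprocal forces.

## Methods

### Elimination of the cavity field

We work in first quantization and write $f_j$ for a function $f$ of the position of atom $j$. Define

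$$B=\sum_j\eta_j,\qquad A=\sum_j\alpha_j,\qquad b=a-A .$$

Comparing $a$ with an atomic operator follows Ref. [14]. Photon-number moments stay finite, because $H$ is linear in $a$ with bounded coefficients. For any atomic operator $Z(t)$, Eq. (2) gives exactly

$$\frac{d}{dt}\langle Z\rangle=\langle\dot Z+\mathcal G_tZ\rangle+i\big\langle b^\dagger[B,Z]+[B^\dagger,Z]\,b\big\rangle,\tag{12}$$

$$\mathcal G_tZ=i\Big[H_0+\sum_js_j,\,Z\Big]+iA^\dagger[B,Z]+i[B^\dagger,Z]A .$$

The generator $\mathcal G_t$ is $T$-periodic. We average it using the first identity in Eq. (4). The antisymmetric matrix $\operatorname{Im}X_1$ drops out, since it multiplies a double commutator symmetric in $r,r'$. The result is $\overline{\mathcal G}=\mathcal L$, Eq. (6).

To see that $\mathcal L$ has Lindblad form, expand in tones, $A=\sum_mA_me^{-i\kappa x_mt}$, so that $B_m=\kappa(x_m+i)A_m$. Each tone contributes

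$$i\kappa x_m[A_m^\dagger A_m,Z]+\kappa\big(2A_m^\dagger ZA_m-\{A_m^\dagger A_m,Z\}\big).$$

The same holds if $A$ and $B$ are summed over only a subset of the atoms.

It remains to control $\beta^2=\langle b^\dagger b\rangle$. The Heisenberg generator of Eq. (2), together with $\dot A=-\kappa A-iB$, maps $b$ to $-\kappa b-i[H_0,A]$. Because $[a,b]=0$, the dissipator obeys the ordinary product rule on $b^\dagger b$. The Cauchy-Schwarz inequality then gives

$$\frac{d}{dt}\beta^2\le-2\kappa\beta^2+2\beta\,\|[H_0,A]\| .$$

From $|\alpha|\le\eta_{\max}/\kappa$ we get $\beta(0)\le N\eta_{\max}/\kappa$ and $\|[H_0,A]\|\le2\|h\|N\eta_{\max}/\kappa$. Hence

$$4\eta_{\max}\,\beta(t)\le\Lambda\,(e^{-\kappa t}+\Lambda/\kappa).\tag{13}$$

### Averaging over the scan

We use a Lieb-Robinson-type argument [17]. Let $P_jO=O-\mathbb 1_j\otimes\operatorname{tr}_jO/M$. These maps are commuting projections of norm at most 2. Define

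$$\nu_1(O)=\sum_j\|P_jO\|,\qquad\nu_2(O)=\sum_{i,j}\|P_iP_jO\|\ \ge\ \nu_1(O).$$

For a $p$-atom observable, $\nu_2(O)\le4p^2\|O\|$.

We say that $\mathcal Q=\sum_{j,l}\mathcal Q_{jl}$ has *strength* $\mu$ if each $\mathcal Q_{jl}$ acts only on atoms $j$ and $l$, satisfies $\mathcal Q_{jl}=\mathcal Q_{jl}P_j$, and has norm at most $\mu/N$. The generator $\mathcal G_t$ has strength $\Lambda$, with

$$\mathcal Q_{jl}O=\frac iN[h_j+s_j,O]+\frac{iU}2\,\mathbb E\{\epsilon_l,[\epsilon_j,O]\}+i\alpha_l^*[\eta_j,O]+i[\eta_j^*,O]\alpha_l .$$

Here $\mathbb E$ averages over independent random signs $\epsilon(r)$, one per site. The average $\mathcal L$ also has strength $\Lambda$.

The periodic map $\mathcal K_t=\int_0^t(\mathcal G_u-\mathcal L)\,du$ has strength $\Lambda T/2$. Indeed, for $0\le t\le T$ it equals $(1-t/T)\int_0^t\mathcal G-(t/T)\int_t^T\mathcal G$.

We need three estimates, the first two for any $\mathcal Q$ of strength $\mu$:

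$$\|\mathcal QO\|\le\mu\,\nu_1(O),\qquad\nu_1(\mathcal QO)\le4\mu\,\nu_2(O),\qquad\nu_2(e^{t\mathcal L}O)\le e^{12\Lambda t}\nu_2(O).\tag{14}$$

The first follows from the definition.

For the second, fix $j,l$ and consider $P_i\mathcal Q_{jl}O$. If $i\notin\{j,l\}$, then $P_i$ commutes with $\mathcal Q_{jl}$, and the norm is at most $(\mu/N)\|P_iP_jO\|$. The remaining values of $i$ contribute at most $4(\mu/N)\|P_jO\|$. Summing over $j,l$ gives the estimate.

For the third, fix $i,i'$ and split $\mathcal L=\mathcal L'+\mathcal L''$, where $\mathcal L'$ collects the terms involving neither atom. It is a Lindblad generator on the other atoms, so $e^{t\mathcal L'}$ is a contraction that commutes with $P_iP_{i'}$. With $O_t=e^{t\mathcal L}O$, Duhamel's formula gives

$$\|P_iP_{i'}O_t\|\le\|P_iP_{i'}O\|+\int_0^t\|P_iP_{i'}\mathcal L''O_u\|\,du .$$

Now sum over $i,i'$ and collect the contributions of one term $(j,l)$ of $\mathcal L$.

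- Pairs with both indices in $\{j,l\}$ give at most $(2+2+4+4)(\Lambda/N)\|P_jO_u\|$.
- Pairs with exactly one index in $\{j,l\}$ give at most $8(\Lambda/N)\sum_{i\ne j}\|P_iP_jO_u\|$.

The total over $j,l$ is at most $12\Lambda\nu_2(O_u)$, and Grönwall's lemma completes Eq. (14).

We can now prove Result 1. Assume $\Lambda T\le1$, since otherwise Eq. (7) is trivial. Set

$$Y(u)=e^{(t-u)\mathcal L}O,\qquad Z(u)=Y-\mathcal K_uY,\qquad\nu=e^{12\Lambda t}\nu_2(O).$$

Differentiation gives $\dot Z+\mathcal G_uZ=\mathcal K_u\mathcal LY-\mathcal G_u\mathcal K_uY$. By Eq. (14), this has norm at most $4\Lambda^2T\nu$, and $\nu_1(Z)\le(1+2\Lambda T)\nu\le3\nu$.

Both $\|[B,Z]\|$ and $\|[B^\dagger,Z]\|$ are at most $2\eta_{\max}\nu_1(Z)$. The last term of Eq. (12) is therefore at most $12\eta_{\max}\beta\nu$ in modulus, which Eq. (13) controls.

At the endpoints, $Z(0)=e^{t\mathcal L}O$ and $\|Z(t)-O\|\le\Lambda T\nu/2$. Integrating Eq. (12) from $0$ to $t$ bounds the error by

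$$\nu\Big[\frac{\Lambda T}2+4\Lambda^2Tt+\frac{3\Lambda}\kappa(1+\Lambda t)\Big]\le4\nu\,\Lambda(T+\kappa^{-1})\,e^{\Lambda t},$$

which implies Eq. (7).

### Construction of the pump

Result 2(a) is the Schur-complement criterion for Eq. (3), combined with Eq. (4).

For Result 2(b) we use the standard spectral solution of a matrix moment problem. Diagonalize $X_0^{-1/2}X_1X_0^{-1/2}$ on the range of $X_0$, with eigenvalues $x_m$ and orthonormal eigenvectors $e_m$, $m=1,\dots,R$. The vectors $w_m=X_0^{1/2}e_m$ satisfy

$$X_0=\sum_mw_mw_m^\dagger,\qquad X_1=\sum_mx_mw_mw_m^\dagger,\qquad X_1X_0^+X_1=\sum_mx_m^2w_mw_m^\dagger .$$

A single tone $\eta=\sqrt{\kappa/2}\,(x+i)\,w^*(r)\,e^{-i\kappa xt}$ gives $X_n=x^nww^\dagger$. Tones of different frequency add without cross terms.

The $x_m$ may be degenerate or incommensurate, so we move them onto the comb $(\omega/\kappa)\mathbb Z$. For each $m$ in turn, choose the nearest unused lines $x_m^-\le x_m<x_m^+$. At most $2R-2$ lines are already taken, so both lie within $2R\omega/\kappa$ of $x_m$. Choose weights $q_m^\pm\ge0$ with $q_m^++q_m^-=1$ and $q_m^+x_m^++q_m^-x_m^-=x_m$. The pump is

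$$\eta(r,t)=\sqrt{\frac\kappa2}\,\sum_{m,\pm}\sqrt{q_m^\pm}\,(x_m^\pm+i)\,w_m^*(r)\,e^{-i\kappa x_m^\pm t}.$$

It reproduces $X_0$ and $X_1$ exactly, and

$$X_2-X_1X_0^+X_1=\sum_m(x_m^+-x_m)(x_m-x_m^-)\,w_mw_m^\dagger\preceq(2R\omega/\kappa)^2X_0 .$$

This proves Result 2(b).

### Optimal scattering rates

*Reciprocal kernels.* If $V$ is symmetric, then $V=\operatorname{Re}X_1$. By Eq. (3), the matrices

$$V_\pm=\frac1{4x_*}\operatorname{Re}\big(x_*^2X_0+X_2\pm2x_*X_1\big)$$

are positive semidefinite. Their difference is $V$, and their sum has diagonal $C\gamma(r)/2x_*$. This proves the lower bound in Eq. (9).

Conversely, take an optimal pair $V_\pm$ and set $X_0=(V_++V_-)/x_*$ and $X_1=V$. Then

$$\begin{pmatrix}X_0&V\\V&x_*^2X_0\end{pmatrix}=\frac1{x_*}\sum_\pm\begin{pmatrix}1&\pm x_*\\\pm x_*&x_*^2\end{pmatrix}\otimes V_\pm\succeq0 .$$

So the range condition holds and $VX_0^+V\preceq x_*^2X_0$. Result 2(b) gives $C\gamma(r)\le[2x_*^2+(2M\omega/\kappa)^2]X_0(r,r)$, which completes Result 3(a).

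*Translation-invariant kernels.* For any pump, define the real numbers

$$f_n(k)=M^{-2}\sum_{r,r'}X_n(r,r')\,e^{-ik\cdot(r-r')},\qquad F_n(k)=\tfrac12[f_n(k)+f_n(-k)] .$$

Equation (5) gives $\operatorname{Re}V_k=F_1(k)$ and $\operatorname{Im}V_k=\frac12[f_0(-k)-f_0(k)]$. Equation (3) gives $f_0\ge0$ and $F_1^2\le F_0F_2$. The site average of $C\gamma$ is $\sum_k(x_*^2F_0+F_2)$. Minimizing each term subject to $F_0\ge|\operatorname{Im}V_k|$ and $F_0F_2\ge(\operatorname{Re}V_k)^2$ yields $F_0=d_k$, which is the lower bound in Eq. (10).

For the converse, choose

$$X_n=\sum_{k:\,V_k\neq0}c_kx_k^n\,e^{ik\cdot(r-r')},\qquad c_k=d_k-\operatorname{Im}V_k\ge0,\qquad x_k=\frac{\operatorname{Re}V_k}{d_k}.\tag{15}$$

Both $d_k$ and $x_k$ are even in $k$, while $\operatorname{Im}V_k$ is odd. These matrices therefore give the kernel $V$ and the cost (10) at every site. They satisfy $X_2=X_1X_0^+X_1$, so Result 2(b) approaches them as $\omega\to0$.

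*Finite speed.* The tones of a pump of period $2\pi/\omega$ lie on a shifted comb. Order those of positive detuning as $0<x_1<x_2<\dots$, so that $x_j\ge(j-1)\omega/\kappa$. The matrices $Q_j=x_j\operatorname{Re}(w_jw_j^\dagger)$ are positive semidefinite, have rank at most two, and obey $V\preceq\sum_jQ_j$. Weyl's inequalities give, for each $l\ge1$,

$$\sum_{n>2l}\lambda_n^+\le\sum_{j>l}\operatorname{tr}Q_j .$$

Summing over $l$,

$$\sum_n\Big\lfloor\frac{n-1}2\Big\rfloor\lambda_n^+\le\sum_j(j-1)\operatorname{tr}Q_j\le\frac\kappa\omega\sum_jx_j^2\|w_j\|^2 .$$

The negative detunings are treated in the same way. Since $C\sum_r\Gamma_{\rm sc}\ge\operatorname{tr}X_2$, the lower bound in Eq. (11) follows. For the upper bound, place each real eigenvector of $V$ on the line $x=\pm n\omega/\kappa$, with $\|w\|^2=\lambda_n^\pm/|x|$.

### Phase-only pumps

Suppose the target matrices have the form

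$$X_n=\sum_{m=1}^Sc_mx_m^nE_m,\qquad E_m(r,r')=e^{i\phi_m(r)-i\phi_m(r')},\qquad c_m>0 .\tag{16}$$

Set $\eta_0^2=\frac\kappa2\sum_mc_m(1+x_m^2)$. Apply $\eta=\eta_0e^{-i\phi_m(r)-i\kappa x_mt}$ for the fraction $\kappa c_m(1+x_m^2)/2\eta_0^2$ of each period. Then $C\Gamma_{\rm sc}=2\eta_0^2/\kappa$ equals its target value.

During step $m$, the amplitude $\alpha$ is $\eta/[\kappa(x_m+i)]$ plus a transient. The first part contributes $c_m(x_m-i)E_m$ to $2\,\overline{\eta^*(r)\alpha(r')}$, as Eq. (4) requires. The transient starts with modulus at most $2\eta_0/\kappa$ and decays at rate $\kappa$. The $S$ transients therefore change each entry of $V$ and $D$ by at most

$$\frac{4S\eta_0^2}{\kappa^2T}=\frac{2SC\,\Gamma_{\rm sc}}{\kappa T}.$$

Equation (15) has the form (16), which proves Result 4(a).

For Result 4(b), let $\mathcal E$ be the convex hull of all matrices $e^{i\phi(r)-i\phi(r')}$. This set is compact and closed under entrywise products. By Carathéodory's theorem, each element is a mixture of at most $M^2$ such matrices.

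As in Ref. [16], we use two facts due to Haagerup [18] about the function

$$\varphi(u)=u\int_0^{\pi/2}\frac{\cos^2t\;dt}{\sqrt{1-u^2\sin^2t}},\qquad-1\le u\le1 .$$

1. If $z,z'$ are jointly circular complex Gaussians of unit variance and real covariance $u$, then $\mathbb E\,[\,zz'^*/|zz'|\,]=\varphi(u)$.
2. The function $\varphi$ is a bijection of $[-1,1]$, and on that interval $\varphi^{-1}(u)=\frac4\pi u-\sum_{n\ge1}b_nu^{2n+1}$ with $b_n\ge0$. Setting $u=1$ gives $\sum b_n=4/\pi-1$.

Let $G\succeq0$ be real with unit diagonal. By the first fact, the entrywise image $\varphi(G)$ lies in $\mathcal E$. Applying $\varphi^{-1}$ entrywise then gives

$$G=\frac4\pi E'-\Big(\frac4\pi-1\Big)E'',\qquad E',E''\in\mathcal E\ \text{real}.\tag{17}$$

Now take an optimal pair $V_\pm$ in Eq. (9). Add the same nonnegative diagonal matrix to both, so that their sum has the constant diagonal $\|V\|_{\rm f}$. Since $V$ has constant diagonal, so do $V_+$ and $V_-$. Hence $V=\sigma_+G_+-\sigma_-G_-$, with $G_\pm$ as above, $\sigma_\pm\ge0$ and $\sigma_++\sigma_-=\|V\|_{\rm f}$.

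Inserting Eq. (17) gives $V=V'_+-V'_-$. Here $V'_\pm$ are nonnegative multiples of real elements of $\mathcal E$, and their diagonals sum to $(8/\pi-1)\|V\|_{\rm f}$. Decompose $V'_\pm/x_*$ into phase patterns and assign them $x_m=\pm x_*$. This has the form (16), with $X_0$ real and $X_1=V$. Its cost is $(2x_*/C)(8/\pi-1)\|V\|_{\rm f}$, which proves Result 4(b).
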